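\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cinf}{C^\infty}
\newcommand{\db}{\bar\partial}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\td}{\tilde d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Complex Points for Algebras of Differentiable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{differential graded, derived manifold, Nullstellensatz, Brian\c con--Skoda theorem}

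\begin{abstract}
There are non-zero modules over $\cinf(\RR^n)$ which are invisible at every point, every near-point and every residue field. We show that homological algebra over $\cinf(\RR^n)$ can nevertheless be done pointwise, at \emph{complex points}: certain homomorphisms to valuation rings, defined by almost analytic extension. A complex of modules, with no finiteness or boundedness assumption, is acyclic as soon as it is acyclic at every complex point. The same test detects weak equivalences of differential graded $\cinf$-algebras under $\cinf(\RR^n)$, and the cohomology classes which it misses form an ideal whose order of nilpotence is bounded in terms of $n$ alone. We then prove Hilbert's Nullstellensatz for arbitrary ideals of smooth functions; in particular, every prime ideal is the kernel of a complex point. It follows from a Brian\c con--Skoda theorem: $\overline{I^{n+k}}\subseteq I^k$ for every ideal $I$ of smooth functions on an $n$-manifold. The exponent $n+k$ is optimal for all $n$ and $k$.
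\end{abstract}

\maketitle

\section{Introduction.}

The aim of this paper is to provide the homological algebra of smooth functions with enough points. Carchedi and Roytenberg \cite{CR2} built a homotopy theory of differential graded $\cinf$-algebras as a foundation for derived differential geometry. Its weak equivalences are the cohomology isomorphisms, so it rests on the question of when a complex of modules over $\cinf(\RR^n)$ is acyclic. Over a Noetherian ring, this can be tested at the residue fields, and the Nullstellensatz tells us what those are for a variety. Both steps are problematic for smooth functions. The near-points of \cite{CR1,CR2}, that is, homomorphisms to Weil algebras, see only Taylor series. Adding all residue fields is still not enough (Example \ref{eg:invisible}), and the prime ideals themselves have no evident geometric meaning. We describe one explicit family of points which repairs both steps.

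The main idea is to let a point approach $\RR^n$ through $\CC^n$. A smooth function $f$ has an almost analytic extension $\tf$ to $\CC^n$, unique up to functions vanishing to infinite order along $\RR^n$. Forgetting all regularity, we regard $\tf$ as a locally bounded function modulo such errors. The ring $\B$ of these functions is very simple: its quotients by prime ideals are valuation rings, and we call them \emph{complex points}. A linear equation is solvable over $\B$ when it has a pointwise solution with a bound. To recover a smooth solution, we take a regularized solution of least norm and correct it through the Dolbeault complex. This involves derivatives of the least-norm solution, which can be enormous, since the coefficients may vanish to infinite order. However, these derivatives are controlled by the curvature of a subbundle, and the potential of that curvature is only the \emph{logarithm} of a small quantity. The Chern--Levine--Nirenberg inequality then makes all the forms integrable.

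Earlier results on these questions restrict either the objects or the conclusion. Morphisms of dg manifolds, which model derived manifolds \cite{Ca,Sp}, can be tested on real points and tangent complexes \cite{BLX,Ca}, but this criterion does not apply to modules or to general dg algebras. Whitney's spectral theorem describes the \emph{closure} of an ideal by Taylor series, and Malgrange proved that ideals generated by finitely many analytic functions are closed \cite{Ma}. The differentiable Nullstellensatz of Bochnak \cite{Bo} and its extension to \L ojasiewicz ideals \cite{ABN} concern the functions vanishing on a real zero set, rather than the radical. Andersson \cite{An} proved a theorem of Brian\c con--Skoda type \cite{BS} for ideals of smooth functions with holomorphic generators, and remarked that he did not know an algebraic analogue for such a non-Noetherian ring. For general commutative rings, the nilpotence theorem \cite{Th} gives no uniform exponent, and residue fields need not generate the derived category \cite{BGS}.

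Several of our tools are classical. Almost analytic extensions were applied to ideals whose generators have independent differentials by Melin and Sj\"ostrand \cite{MS}, and Dyn'kin \cite{Dy} characterized smooth functions by their means. Correcting a pointwise solution through the Dolbeault complex is H\"ormander's method \cite{Ho}. Least-norm inverses are used for general complexes by Andersson and Wulcan \cite{AW}, and the Chern--Levine--Nirenberg inequality enters Sznajdman's proof of the holomorphic Brian\c con--Skoda theorem \cite{Sz}. Ultraproducts of valuation rings serve as points in \cite{BM}. What is added here is an estimate which survives arbitrary flat degenerations, and its use for arbitrary complexes.

\subsection{Organization and main results}

In Section \ref{sec:points} we define complex points. Section \ref{sec:forms} contains the analysis: a passage from differential forms to smooth solutions, which relies on Appendix \ref{app}, and the curvature estimate.

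In Section \ref{sec:detect} we prove our main result, Theorem \ref{thm:main}. Put $m=\max(n,3)$. The following is a special case.

\begin{thm}
Let $X$ be any complex of $\cinf(\RR^n)$-modules. If $H^j(X\Lo V)=0$ for every complex point $V$ and all $p-m\le j\le p$, then $H^p(X)=0$.
\end{thm}

We deduce that weak equivalences of differential graded $\cinf$-algebras under $\cinf(\RR^n)$ are detected at complex points, and that a product of $m+1$ cohomology classes which vanish at all complex points is zero.

Section \ref{sec:ideals} is devoted to ideals. There we prove:

\begin{thm}
Let $I$ be any ideal of smooth functions on an $n$-manifold, and let $k\ge1$. The integral closure of $I^{n+k}$ is contained in $I^k$. For no $n,k\ge1$ can $n+k$ be replaced by $n+k-1$.
\end{thm}

For holomorphic germs in $n$ variables the exponent is $n+k-1$. Thus flat functions contribute exactly one more dimension. Finally, we obtain the Nullstellensatz.

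\begin{thm}
A smooth function on $\RR^n$ lies in the radical of an ideal $I$ if and only if it vanishes at every complex point at which $I$ vanishes. Every prime ideal of $\cinf(\RR^n)$ is the kernel of a complex point.
\end{thm}

\subsection{Notation and conventions}

Throughout, $n\ge1$ and $A=\cinf(\RR^n;\CC)$. Since $A$ is free of rank two over $\cinf(\RR^n;\RR)$, the results carry over to real functions by complexification. Complexes are cochain complexes, and $D(A)$ is the unbounded derived category. We write $z=x+iy$ for a point of $\CC^n$, and $T=\{|y|\le1\}$. The letter $C$ denotes constants which may change from line to line.

\section{Complex points.}\label{sec:points}

\subsection{Almost analytic extensions.}

A function $h$ on $T$ is \emph{flat} if, on each bounded set, $|h|\le C_N|y|^N$ for every $N$. A smooth function is flat exactly when it vanishes to infinite order along $\RR^n$, and then its derivatives are flat too.

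An \emph{almost analytic extension} of $f\in A$ is a smooth function $\tf$ on $\CC^n$ such that $\tf|_{\RR^n}=f$ and $\db\tf$ is flat. Equivalently, the Taylor series of $\tf$ in $y$ is $\sum_\nu\partial^\nu f(x)(iy)^\nu/\nu!$. Such an extension exists by Borel's lemma, and is unique up to a flat function.

\begin{defn}
Let $\B$ be the ring of locally bounded Borel functions $T\to\CC$ modulo flat functions. It is an $A$-algebra via $f\mapsto\tf$. A \emph{complex point} is a composite $A\to\B\to V=\B/\mathfrak q$, where $\mathfrak q$ is a prime ideal of $\B$.
\end{defn}

\begin{lem}\label{lem:val}
The localization of $\B$ at any maximal ideal is a complex point, and every complex point $V$ is a valuation ring.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be a maximal ideal. Given $h_1,h_2$, let $e$ be the characteristic function of $\{|h_1|\le|h_2|\}$. Then $eh_1\in(h_2)$ and $(1-e)h_2\in(h_1)$. Since $e$ is $0$ or $1$ in $\B_{\mathfrak m}$, divisibility in $\B_{\mathfrak m}$ is total. As $\B$ is reduced, $\B_{\mathfrak m}$ is a valuation domain.

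If $s\notin\mathfrak m$, choose $a$ with $1-as\in\mathfrak m$, and let $e$ be the characteristic function of $\{|as|\ge1/2\}$. Then $1-e\in(1-as)$, so $e=1$ in $\B_{\mathfrak m}$. Also $e\in(s)$. Hence $\B\to\B_{\mathfrak m}$ is surjective. Finally, if $\mathfrak q\subseteq\mathfrak m$, then $\B/\mathfrak q$ is a quotient of $\B_{\mathfrak m}$.
\end{proof}

\subsection{Examples.}

\begin{eg}
Evaluation at a point of $\RR^n$ is a complex point. Next, take a sequence $z_l\in T\setminus\RR^n$ converging to a real point, and a non-principal ultrafilter. Let $V$ be the ring of bounded sequences modulo those which, for each $N$, are $O(|\operatorname{Im}z_l|^N)$ along the ultrafilter. Then $f\mapsto(\tf(z_l))$ is a complex point. For $z_l=(1/l,\,i/l)$ it kills $x_1^2+x_2^2$ but not $x_1$. For $z_l=1/l+ie^{-l^2}$ it does not kill $e^{-1/x^2}$.
\end{eg}

The next example, a standard construction with an idempotent flat ideal, shows that smaller test rings will not do.

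\begin{eg}\label{eg:invisible}
Let $t=e^{-1/x_1^2}$ and $J=\bigcup_lt^{1/l}A$. This is a directed union of free modules, and $J/tJ\ne0$ is the cone of $t:J\to J$. Let $A\to R$ be a homomorphism to an Artinian local ring, such as a field or a Weil algebra. If $t$ is a unit in $R$, then $(J/tJ)\Lo R=0$. Otherwise each $t^\eps$ with $\eps>0$ maps into every power of the maximal ideal, hence to zero. Then $J\otimes R=0$, and again $(J/tJ)\Lo R=0$.
\end{eg}

\section{Differential forms near the real locus.}\label{sec:forms}

\subsection{From forms to smooth solutions.}

\begin{defn}
A locally integrable form $e$ on an open subset of $\CC^n$ is \emph{negligible} if $|y|^{-N}|e|$ is locally integrable for every $N$. We write $\alpha\equiv\alpha'$ if $\alpha-\alpha'$ is negligible. In such a relation, $\db$ is taken in the sense of distributions.
\end{defn}

Negligible forms are stable under multiplication by smooth forms, and the product of a smooth flat form with a locally integrable one is negligible. The following Poincar\'e lemma is proved in Appendix \ref{app}.

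\begin{lem}\label{lem:poincare}
Let $u$ be an integrable $(0,q)$-form near $x_0\in\RR^n$ with $\db u\equiv0$. If $q=0$, then $u\equiv\tilde a$ near $x_0$ for some $a\in A$. If $q\ge1$, then $u\equiv\db v$ near $x_0$ for some integrable form $v$.
\end{lem}

Let $X$ be a complex of free $A$-modules with chosen bases. Choose an almost analytic extension of each matrix entry of the differential $d$, extending zero by zero, and call the result $\td$. The entries of $\db\td$ and of $\td^{\,2}$ are flat. A \emph{form with values in $X^p$} is a finite sum of basis vectors with forms as coefficients. We let $\td$ act on these without signs.

\begin{prop}\label{prop:zigzag}
Let $c\in X^p$. Suppose that near $x_0\in\RR^n$ there are integrable $(0,q)$-forms $w_q$ with values in $X^{p-q-1}$, for $0\le q\le n$, such that
\begin{equation}\label{eq:zigzag}
\td w_0\equiv\tilde c,\qquad \td w_q\equiv\db w_{q-1}\quad(1\le q\le n).
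\end{equation}
Then $c=da$ near $x_0$ for some $a\in X^{p-1}$. Moreover, $a$ lies in the span of a finite set of basis vectors which depends only on those occurring in the $w_q$.
\end{prop}

\begin{proof}
We have $\db w_n=0$ for reasons of degree. Suppose that $l\ge1$, that \eqref{eq:zigzag} holds for $q\le l$, and that $\db w_l\equiv0$. By Lemma \ref{lem:poincare}, applied to each coefficient, $w_l\equiv\db v$. Put $w'_{l-1}=w_{l-1}-\td v$. Then $\td w'_{l-1}\equiv\td w_{l-1}$, and
\[
\db w'_{l-1}\equiv\td w_l-\td\,\db v\equiv0 .
\]
By descending induction, we may assume that $\db w_0\equiv0$, so that $w_0\equiv\tilde a$. Now $\td\tilde a-\tilde c$ is smooth and negligible near $x_0$, so it vanishes on $\RR^n$ there. The last assertion is clear from the construction.
\end{proof}

\subsection{The curvature estimate.}\label{sec:curv}

Fix a compact cube $Q\subset\RR^n$, and define the shells
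\[
S_j=\{z: x\in Q,\ 2^{-j-1}<|y|<2^{-j+1}\},\qquad j\ge1 .
\]
A sequence is \emph{rapidly decreasing} if it is $O(2^{-Nj})$ for every $N$. Thus a function on $\bigcup S_j$ is flat when its suprema on the $S_j$ decrease rapidly. Choose functions $\chi_j=\chi(2^j|y|)\ge0$, with $\chi$ smooth and compactly supported in $(1/2,2)$, such that $\sum_{j\ge1}\chi_j=1$ for $0<|y|\le1/2$.

Let $\beta=i\partial\db|z|^2$. A positive $(1,1)$-form $\gamma$ defines a norm $|\cdot|_\gamma$ on forms, and $|\cdot|=|\cdot|_\beta$. Enlarging $\gamma$ decreases the norm. If $\alpha$ is a $(1,0)$-form and $\gamma\ge i\alpha\wedge\bar\alpha$, then $|\alpha|_\gamma\le1$.

Let $L$ be a finite matrix of almost analytic functions, and let $0<t\le1$. The block matrix $\Lambda=(L,\ t\cdot1)$ is surjective at every point. Put
\begin{equation}\label{eq:B}
G=(\Lambda\Lambda^*)^{-1},\qquad \Pi=1-\Lambda^*G\Lambda,\qquad B=G^{1/2}(\partial\Lambda)\Pi .
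\end{equation}
Here $\|G\|\le t^{-2}$, $\Pi$ is the orthogonal projection onto $\ker\Lambda$, and $B$ is a matrix of $(1,0)$-forms. Define the semipositive form
\[
\theta_{L,t}=i\sum_{a,b}B_{ab}\wedge\overline{B_{ab}} .
\]

Let $\rho_j=2^{-j/(8n)}$ and $U_j=\{\operatorname{dist}(x,Q)\le1,\ |y|\le2\rho_j\}$. Note that $U_j$ is much thicker than $S_j$. Put
\[
\eps_j(L)=\sup_{U_j}\big(|\db L|+|\partial\db L|\big),\qquad
\tau_j(L)=\min\big\{1,\ \max\big(2^{-j^2},\,\eps_j(L)^{1/5}\big)\big\}.
\]
Both sequences are rapidly decreasing.

\begin{defn}
An \emph{admissible metric} is a form
\[
\kappa=\beta+\sum_{j\ge1}1_{S_j}\sum_{(L,t)\in E_j}\theta_{L,t},
\]
where the matrices $L$ belong to a fixed finite set, $\tau_j(L)\le t\le1$ for $(L,t)\in E_j$, and $E_j$ has $O(j^2)$ elements. We put
\[
\kappa^+=\kappa+\eta,\qquad \eta=i\,\partial\log|y|\wedge\db\log|y| .
\]
\end{defn}

The purpose of $\eta$ is that $|\db\chi_j|_{\kappa^+}\le C$, uniformly in $j$.

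\begin{prop}\label{prop:mass}
Let $\kappa$ be admissible, and let $\alpha$ be a Borel $(0,q)$-form. Then
\[
\int_{S_j}|\alpha|\le C\,2^{j(\frac14-\frac n2)}\sup_{S_j}|\alpha|_\kappa,\qquad
\int_{S_j}|\alpha|\le C\,2^{j(\frac54-\frac n2)}\sup_{S_j}|\alpha|_{\kappa^+},
\]
with $C$ independent of $j$. In particular, $\alpha$ is integrable if $|\alpha|_\kappa$ is bounded, or if $n\ge3$ and $|\alpha|_{\kappa^+}$ is bounded. It is negligible if $|\alpha|_{\kappa^+}$ is flat.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:mass}
\int_{S_j}\kappa^q\wedge\beta^{n-q}\le C\,2^{j/2}\qquad(0\le q\le n).
\end{equation}
We may assume that $j$ is large. For $(L,t)\in E_j$, put $H=\Lambda\Lambda^*$ and $\psi=\log\det H$. For a unit vector $v$, with subscripts denoting derivatives,
\[
\psi_{v\bar v}=\tr(GH_{v\bar v})-\tr(GH_{\bar v}GH_v).
\]
On $U_j$, the terms containing $L_{\bar v}$, $L_{v\bar v}$ or their adjoints are bounded by $C\eps_j(L)t^{-4}$, which is at most $1$. The other terms add up to
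\[
\tr\big(G\Lambda_v\Lambda_v^*\big)-\tr\big(G\Lambda\Lambda_v^*G\Lambda_v\Lambda^*\big)=\tr\big(G\Lambda_v\Pi\Lambda_v^*\big),
\]
where $\Lambda_v^*=(\Lambda_v)^*$. This is the value of $\theta_{L,t}$ on $v$. Hence, on $U_j$,
\[
0\le\theta_{L,t}\le i\partial\db(\psi+|z|^2),\qquad |\psi|\le Cj^2 .
\]
The shell $S_j$ meets only $S_{j-1}$, $S_j$ and $S_{j+1}$. Adding up the corresponding potentials, we obtain a smooth plurisubharmonic function $u$ on $U_{j+1}$ such that $|u|\le Cj^4$ there, and $\kappa\le i\partial\db u$ on $S_j$.

Now comes the Chern--Levine--Nirenberg argument \cite[Ch.~III, (3.3)]{De}. Choose cutoff functions $\varrho_n,\dots,\varrho_0$ supported in $U_{j+1}$, equal to $1$ on $S_j$, with second derivatives $O(\rho_j^{-2})$, and with $\varrho_{q-1}=1$ on the support of $\varrho_q$. Integration by parts gives
\begin{align*}
\int\varrho_q(i\partial\db u)^q\wedge\beta^{n-q}
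&=\int u\,i\partial\db\varrho_q\wedge(i\partial\db u)^{q-1}\wedge\beta^{n-q}\\
&\le Cj^4\rho_j^{-2}\int\varrho_{q-1}(i\partial\db u)^{q-1}\wedge\beta^{n-q+1}.
\end{align*}
So the integral in \eqref{eq:mass} is at most $Cj^{4n}\rho_j^{-2n}=Cj^{4n}2^{j/4}$, which proves \eqref{eq:mass}.

Since $\eta\wedge\eta=0$ and $\eta\le C4^j\beta$ on $S_j$, the bound \eqref{eq:mass} holds for $\kappa^+$ with an extra factor $4^j$. For any positive form $\gamma$, diagonalizing $\gamma$ with respect to $\beta$ shows that
\[
|\alpha|^2\le C\,|\alpha|_\gamma^2\cdot\frac{\gamma^q\wedge\beta^{n-q}}{\beta^n}.
\]
The volume of $S_j$ is $O(2^{-nj})$, so both estimates follow from the Cauchy--Schwarz inequality.
\end{proof}

\section{Detection of cohomology.}\label{sec:detect}

\subsection{The main theorem.}

Recall that $m=\max(n,3)$.

\begin{thm}\label{thm:main}
Let $X_0\to X_1\to\cdots\to X_{m+1}$ be morphisms in $D(A)$, and let $p\in\ZZ$. Suppose that, for every complex point $V$ and every $0\le q\le m$, the map
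\[
H^{p-q}(X_q\Lo_AV)\longrightarrow H^{p-q}(X_{q+1}\Lo_AV)
\]
is zero. Then $H^p(X_0)\to H^p(X_{m+1})$ is zero.
\end{thm}

\begin{proof}
\emph{Reductions.} Suppose that $n<3$. Projection onto the first $n$ coordinates gives a map $A\to A'=\cinf(\RR^3;\CC)$, split as a map of $A$-modules, and a compatible map $\B\to\B'$. If $V'$ is a complex point of $A'$, then the image $V$ of $\B$ in $V'$ is a complex point of $A$. Moreover $V'$ is torsion-free, hence flat, over the valuation ring $V$. So the complexes $X_q\Lo_AA'$ satisfy the hypothesis, and the conclusion for them implies the conclusion for the $X_q$. We may therefore assume that $m=n\ge3$.

Represent the morphisms by inclusions of semi-free complexes $X_0\subseteq\cdots\subseteq X_{n+1}=X$, each spanned by part of a basis of $X$. By Lemma \ref{lem:val}, the maps
\begin{equation}\label{eq:hyp}
H^{p-q}(X_q\otimes\B)\longrightarrow H^{p-q}(X_{q+1}\otimes\B)
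\end{equation}
vanish at every maximal ideal of $\B$, so they vanish.

Let $c\in X_0^p$ be a cocycle. The open cubes of side $3/4$ centered at the points of $\frac12\ZZ^n$ cover $\RR^n$. They fall into $2^n$ families, each with disjoint closures. By a partition of unity, we may assume that $c$ is supported in the union of one family. Let $Q_\lambda$ be the closed cubes of this family, and put
\[
\Omega=\bigcup_\lambda\{z:x\in Q_\lambda,\ 0<|y|<1/2\}.
\]
We apply Section \ref{sec:curv} over each $Q_\lambda$ separately, intersecting the shells with $\Omega$. Constants and sequences may depend on $\lambda$, and ``bounded'' and ``flat'' are meant in this sense. A bounded Borel function on $\Omega$, extended by zero, defines an element of $\B$.

\emph{The induction.} We construct admissible metrics $\kappa_0\le\kappa_1\le\cdots$, with norms $|\cdot|_q=|\cdot|_{\kappa_q^+}$, and smooth $(0,q)$-forms $\alpha_q$ on $\Omega$ with values in $X_q^{p-q}$, such that
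\begin{equation}\label{eq:ind}
|\alpha_q|_q\ \text{is bounded},\qquad |\td\alpha_q|_q\ \text{and}\ |\db\alpha_q|_q\ \text{are flat}.
\end{equation}
We start with $\kappa_0=\beta$ and $\alpha_0=\tilde c$. Suppose that $\kappa_q$ and $\alpha_q$ are given, with $q\le n$.

Expand $\alpha_q$ in a Borel coframe which is orthonormal for $\kappa_q^+$. By \eqref{eq:ind}, the coefficients are cocycles of $X_q\otimes\B$. By \eqref{eq:hyp}, they are coboundaries in $X_{q+1}\otimes\B$. Hence
\[
\alpha_q=Lb+e,\qquad |b|_q\ \text{bounded},\quad |e|_q\ \text{flat},
\]
where $b$ and $e$ are Borel $(0,q)$-forms and $L$ is a finite block of $\td$. The columns of $L$ are indexed by basis vectors of $X_{q+1}^{p-q-1}$. We include among its rows all those in which these columns or $\alpha_q$ have a non-zero entry.

Choose a rapidly decreasing sequence $t_j$, with $\tau_j(L)\le t_j\le1$, such that
\begin{equation}\label{eq:tj}
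|e|_q+|\db\alpha_q|_q+|\db L|\le Ct_j\quad\text{on }S_j .
\end{equation}
Put $\kappa_{q+1}=\kappa_q+\sum_j1_{S_j}\theta_{L,t_j}$. On $S_j$, use the notation \eqref{eq:B} with $t=t_j$, and define the smooth form
\[
u_j=\Lambda^*G\alpha_q=(u_j',u_j''),\qquad\text{so that}\qquad Lu_j'+t_ju_j''=\alpha_q .
\]
Since $\alpha_q=\Lambda(b,e/t_j)$, the form $u_j$ is the image of $(b,e/t_j)$ under the orthogonal projection $1-\Pi$. Hence $|u_j|_q\le C$, uniformly in $j$.

From $\db G=-G\big((\db\Lambda)\Lambda^*+\Lambda(\partial\Lambda)^*\big)G$ we get
\[
\db u_j=B^*\wedge G^{1/2}\alpha_q+\Lambda^*G\big(\db\alpha_q-\db\Lambda\wedge u_j\big).
\]
The entries of $B^*$ have norm at most $1$ for $|\cdot|_{q+1}$, and $|G^{1/2}\alpha_q|_q=|u_j|_q$. Also $\|\Lambda^*G\|\le t_j^{-1}$. By \eqref{eq:tj}, it follows that $|\db u_j|_{q+1}\le C$, uniformly in $j$.

Now put
\[
w_q=\sum_j\chi_ju_j',\qquad r=\sum_jt_j\chi_ju_j'',\qquad \alpha_{q+1}=\db w_q .
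\]
Then $\td w_q=\alpha_q-r$. The norms $|w_q|_q$ and $|\alpha_{q+1}|_{q+1}$ are bounded, while $|r|_q$ and $|\db r|_{q+1}$ are flat. Finally, $\db\alpha_{q+1}=0$, and
\[
\td\alpha_{q+1}=\db\alpha_q-\db r-\db L\wedge w_q
\]
has flat norm. So \eqref{eq:ind} holds for $q+1$.

\emph{Conclusion.} Since $n\ge3$, Proposition \ref{prop:mass} shows that the forms $w_q$ and $\alpha_q$ are integrable over each cube, and that $\td w_q\equiv\alpha_q$. The equation $\db w_q=\alpha_{q+1}$ also holds across $\RR^n$ in the sense of distributions. Indeed, cutting $w_q$ off by $\sum_{j\le J}\chi_j$ produces an extra term supported in $S_J$, with norm $|\cdot|_q$ bounded uniformly in $J$. Its $L^1$ norm tends to zero by Proposition \ref{prop:mass}.

Thus \eqref{eq:zigzag} holds near every point in the interior of some $Q_\lambda$. Near any other point, $c$ vanishes. By Proposition \ref{prop:zigzag}, the equation $da=c$ is locally solvable within a fixed finitely generated free summand of $X^{p-1}$. A partition of unity gives a global solution.
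\end{proof}

\begin{rem}
We do not know whether $m=n$ suffices when $n$ is $1$ or $2$.
\end{rem}

\begin{cor}\label{cor:window}
Let $X\in D(A)$. If $H^j(X\Lo V)=0$ for all complex points $V$ and all $p-m\le j\le p$, then $H^p(X)=0$. In particular:
\begin{enumerate}
\item if every $X\Lo V$ is acyclic, then $X$ is acyclic;
\item if every $X\Lo V$ has cohomology in degrees $[a,b]$, then $X$ has cohomology in degrees $[a,b+m]$.
\end{enumerate}
\end{cor}

\begin{proof}
Take all the morphisms in Theorem \ref{thm:main} to be the identity of $X$.
\end{proof}

\subsection{Differential graded $\cinf$-algebras.}

Let $\A$ be a differential graded $\cinf$-algebra or superalgebra in the sense of \cite{CR2}, possibly unbounded. Any $n$ even cocycles of degree zero define a map $\cinf(\RR^n)\to\A$. For instance, one can take the coordinates of an embedding of the base of a dg manifold. The \emph{fiber} of $\A$ at a complex point is
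\[
\A_V=\A\Lo_{\cinf(\RR^n)}V .
\]
It is an ordinary dg algebra over a valuation ring.

\begin{cor}
\begin{enumerate}
\item A morphism of differential graded $\cinf$-algebras under $\cinf(\RR^n)$, or of dg modules over such an algebra, is a weak equivalence if and only if it is a quasi-isomorphism on every fiber.
\item The kernel $\mathfrak n$ of $H(\A)\to\prod_VH(\A_V)$ satisfies $\mathfrak n^{m+1}=0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Corollary \ref{cor:window} to the cone. For (2), let $a_0,\dots,a_m$ be homogeneous cocycles representing elements of $\mathfrak n$. Multiplication by the $a_q$ gives a sequence of $m+1$ morphisms between shifts of $\A$. Each is zero on the cohomology of every fiber. By Theorem \ref{thm:main}, the composite kills the class of $1$.
\end{proof}

\begin{rem}
Nothing like (2) holds for near-points. In $\cinf(\RR)/(e^{-1/x^2})$, the class of $e^{-1/|x|}$ vanishes at every near-point and is not nilpotent.
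\end{rem}

\section{Ideals of smooth functions.}\label{sec:ideals}

\subsection{The Brian\c con--Skoda theorem.}

For ideals, the least-norm solutions are explicit. This lets us remove the restriction $n\ge3$ and obtain the best exponent.

\begin{thm}\label{thm:BS}
Let $f=(f_1,\dots,f_r)\in A^r$, $g\in A$ and $k\ge1$. Suppose that
\[
|\tg|\le C|\tf|^{n+k}+e
\]
on a neighborhood in $\CC^n$ of $x_0\in\RR^n$, with $e\ge0$ flat. Then the germ of $g$ at $x_0$ lies in $(f_1,\dots,f_r)^k$.
\end{thm}

\begin{proof}
\emph{The universal solution.} Let $P=\CC[s_1,\dots,s_r]$, and let $(F,d)$ be the minimal graded free resolution of $P/(s)^k$. We have $F^0=P$, the entries of $d:F^{-1}\to F^0$ are the monomials of degree $k$, and the other differentials are linear \cite{BE}. At each point $s\ne0$ of $\CC^r$, the complex of vector spaces $F(s)$ is exact. So the least-norm inverse $\sigma(s)$ of $d(s)$ is smooth on $\CC^r\setminus0$, and $d\sigma$ is the identity on cocycles. Put
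\[
v_0=\sigma(1),\qquad v_q=\sigma\,\db v_{q-1}=\sum_{|J|=q}v_{q,J}\,d\bar s_J .
\]
By induction, $dv_0=1$ and $dv_q=\db v_{q-1}$. The coefficients $v_{q,J}$ are homogeneous of degree $-k-2q$ under positive dilations.

Let $X=F\otimes_PA$, where $s_a\mapsto f_a$, and take $\td=d(\tf)$. On $\{\tf\ne0\}$, put
\[
u_q=\tg\sum_Jv_{q,J}(\tf)\ \overline{\partial\tf_J},
\]
where $\partial\tf_J$ is the wedge product of the $\partial\tf_a$ for $a\in J$. These conjugate forms are $\db$-closed. Hence
\[
\td u_0=\tg,\qquad \db u_{q-1}=\td u_q+R_q\quad(1\le q\le n),
\]
where each term of $R_q$ contains $\db\tg$ or some $\db\tf_a$. With $M=k+2n$, we have locally
\[
|R_q|\le C\big(|\db\tg|+|\db\tf|\big)\big(1+|\tf|^{-M}\big).
\]

\emph{The metric.} Take a small cube $Q$ centered at $x_0$. Enlarging $e$ away from $\RR^n$, we may assume that the hypothesis holds on all the shells. Regard $\tf$ as a matrix with one row. Choose a rapidly decreasing sequence $t_j$, with $\tau_j(\tf)\le t_j\le1$, such that
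\[
e+|\db\tg|+|\db\tf|\le Ct_j^{M+1}\quad\text{on }S_j .
\]
Let $E_j$ consist of the pairs $(\tf,2^lt_j)$ with $l\ge0$ and $2^lt_j\le1$. There are at most $j^2+1$ of them. Let $\kappa$ be the resulting admissible metric. By \eqref{eq:B},
\[
\theta_{\tf,t}\ \ge\ \frac{t^2}{(|\tf|^2+t^2)^2}\ \sum_ai\,\partial\tf_a\wedge\overline{\partial\tf_a}.
\]
When $t\le|\tf|\le2t$, the scalar factor is at least $1/(25|\tf|^2)$. Consequently, on $S_j\cap\{|\tf|\ge t_j\}$ we have
\[
|\partial\tf_a|_\kappa+|\db\tf_a|_\kappa\le C|\tf|,\qquad |\tg|\le C|\tf|^{n+k},
\]
and therefore
\begin{equation}\label{eq:uq}
|u_q|_\kappa\le C|\tf|^{n-q},\qquad |R_q|\le Ct_j .
\end{equation}

\emph{The cutoff.} Let $h:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $x\in Q$ and $0<|y|<1/2$, put
\[
\varphi=\sum_j\chi_j\,h(|\tf|/t_j),\qquad w_q=\varphi u_q .
\]
The estimates above hold on the support of $\varphi$, and $|\db\varphi|_{\kappa^+}\le C$. By \eqref{eq:uq} and Proposition \ref{prop:mass}, the $w_q$ are integrable for $q\le n$.

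Where $\varphi$ is not locally equal to $1$, we have $|\tf|\le2t_j$ for some shell $S_j$ containing the point. So $\tf$ and $\tg$ are flat on that set. By \eqref{eq:uq}, the forms
\[
\td w_0-\tg=(\varphi-1)\tg,\qquad \db w_{q-1}-\td w_q=\db\varphi\wedge u_{q-1}+\varphi R_q\quad(1\le q\le n)
\]
have flat norm for $\kappa^+$. Hence they are negligible.

It remains to see that the pointwise derivative $\db w_{q-1}$ is also the distributional one. Near a real point where $f\ne0$ we have $\varphi=1$. So $h(|\tf|/\eps)\,w_{q-1}$ extends smoothly across $\RR^n$ for every $\eps>0$. Differentiating the factor $h(|\tf|/\eps)$ produces a term of $\kappa$-norm $O(\eps^{n-q+1})$, by \eqref{eq:uq}. As $q\le n$, it tends to zero in $L^1$ with $\eps$. The claim follows by dominated convergence.

Thus \eqref{eq:zigzag} holds with $c=g\in X^0$. By Proposition \ref{prop:zigzag}, $g$ lies in $d(X^{-1})=(f)^k$ near $x_0$.
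\end{proof}

\begin{cor}\label{cor:BS}
If $I$ is an ideal of smooth functions on an $n$-manifold, then $\overline{I^{n+k}}\subseteq I^k$ for all $k\ge1$.
\end{cor}

\begin{proof}
Suppose that $g^N+a_1g^{N-1}+\dots+a_N=0$ with $a_l\in I^{(n+k)l}$. Only finitely many elements $f_1,\dots,f_r$ of $I$ are involved. In a chart, almost analytic extension gives
\[
|\tg|^N\le C\sum_{l=1}^N|\tf|^{(n+k)l}|\tg|^{N-l}+e
\]
with $e$ flat. Hence $|\tg|\le C|\tf|^{n+k}+Ce^{1/N}$, and Theorem \ref{thm:BS} applies. Membership in a finitely generated ideal is local, by a partition of unity.
\end{proof}

\begin{eg}
The exponent is optimal. Let $p_j=(2^{-j},0,\dots,0)$. Let $b$ be a bump function supported in the unit ball and equal to $1$ near $0$. The functions $a_j=e^{-j^2}b\big(2^{j+2}(x-p_j)\big)$ have disjoint supports. Put $\delta_j=e^{-nj^2}$ and $N=n+1$, and define the smooth functions
\begin{gather*}
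f_0=\sum_ja_j\delta_j^N,\qquad f_l=\sum_ja_j(x-p_j)_l^N\quad(1\le l\le n),\\
g=\sum_ja_j^{n+k-1}\delta_j^{kN-1}\prod_{l=1}^n(x-p_j)_l^n .
\end{gather*}
Let $I=(f_0,\dots,f_n)$. Since $kN-1+n^2=N(n+k-1)$, we have
\[
g^N=f_0^{kN-1}f_1^n\cdots f_n^n\in\big(I^{n+k-1}\big)^N .
\]
So $g$ is integral over $I^{n+k-1}$. If $g$ were in $I^k$, we could write $g=uf_0^k+\sum_{l\ge1}u_lf_l$. Compare the Taylor coefficients of $\prod_l(x-p_j)_l^n$ at $p_j$. The coefficient of $u$ would be $e^{-(n-1)j^2}/\delta_j=e^{j^2}$. This is unbounded, which is impossible for smooth $u$.
\end{eg}

\subsection{The Nullstellensatz.}

\begin{thm}\label{thm:NSS}
For an ideal $I\subseteq A$ and $g\in A$, the following are equivalent:
\begin{enumerate}
\item $g\in\sqrt I$;
\item every complex point which kills $I$ kills $g$;
\item there are $f_1,\dots,f_r\in I$ and $l\ge1$ such that, on each bounded subset of $T$, $|\tg|^l\le C|\tf|+e$ with $e$ flat.
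\end{enumerate}
If (3) holds, then $g^{l(n+1)}\in I$. Moreover, every prime ideal of $A$ is the kernel of a complex point.
\end{thm}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then $g$ lies in every prime of $\B$ containing $I\B$. So $g^l\in I\B$ for some $l$, which gives (3). If (3) holds, raise the inequality to the power $n+1$. Theorem \ref{thm:BS} with $k=1$, together with a partition of unity, gives $g^{l(n+1)}\in I$.

If $\mathfrak p$ is prime, this shows that $\mathfrak p\B$ does not meet the image of the multiplicative set $A\setminus\mathfrak p$. Some prime $\mathfrak q\supseteq\mathfrak p\B$ therefore avoids that image, and $\mathfrak p$ is the kernel of $A\to\B/\mathfrak q$.
\end{proof}

\begin{rem}
Every finitely generated $\cinf$-algebra is a quotient of some $\cinf(\RR^n)$. So the theorem describes the prime ideals and the nilradical of each of them.
\end{rem}

We end with a consequence whose statement involves only real variables.

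\begin{cor}
Let $f_1,\dots,f_r,g\in A$. If the equation $g=\sum u_af_a$ has a solution of class $C^l$ for every finite $l$, then $g^{n+2}=\sum u_af_a$ has a solution of class $\cinf$.
\end{cor}

\begin{proof}
Work over a cube $Q$. Evaluating the Taylor polynomials at $x$ of a $C^l$ solution on the increment $iy$, we get $|\tg|\le C_l(|\tf|+|y|^l)$. Choose $l(j)\to\infty$ so slowly that $C_{l(j)}=O(j)$. Then $|\tg|\le Cj|\tf|+e$ on $S_j$, with $e$ flat.

Where $|\tf|\le|y|$ on $S_j$, we have $j|\tf|\le C|\tf|^{(n+1)/(n+2)}$. Where $|\tf|\ge|y|$, the case $l=1$ gives $|\tg|\le C|\tf|$. So $|\tg|^{n+2}\le C|\tf|^{n+1}$ up to a flat function, and Theorem \ref{thm:BS} applies.
\end{proof}

\appendix

\section{The Poincar\'e lemma modulo negligible forms.}\label{app}

In this appendix we prove Lemma \ref{lem:poincare}. For $q=0$, the argument is that of Dyn'kin \cite{Dy}. Let $K$ be the Bochner--Martinelli--Koppelman operator \cite[Ch.~I, \S3]{De}. It lowers the form degree by one, and is given by convolution with a kernel which is smooth off the origin and homogeneous of degree $1-2n$. For compactly supported currents $\alpha$ of type $(0,q)$,
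\[
\alpha=\db K\alpha+K\db\alpha .
\]

\begin{lem}\label{lem:app}
\begin{enumerate}
\item If $e$ is negligible with compact support, then $Ke$ is the sum of a smooth form and a negligible one.
\item If $s$ is smooth and $s=\db e+e'$, with $e$ and $e'$ negligible, then $s$ vanishes to infinite order along $\RR^n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), split the kernel at $(z,\zeta)$ using the factor $h(4|z-\zeta|/|\operatorname{Im}\zeta|)$, with $h$ as in the proof of Theorem \ref{thm:BS}. In the part containing this factor, the $z$-derivatives of order $l$ are $O(|\operatorname{Im}\zeta|^{1-2n-l})$. So this part integrates against $e$ to a smooth form. The other part is supported where $|z-\zeta|\le|\operatorname{Im}\zeta|/2$, and there $|\operatorname{Im}z|\ge|\operatorname{Im}\zeta|/2$. The kernel is locally integrable, so this part gives a negligible form by Fubini's theorem.

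For (2), let $x\in\RR^n$, and pair $s$ with a test form whose coefficients are $\phi((z-x)/\eps)$, with $\phi\in\cinf_c$. The result is $O(\eps^N)$ for every $N$. As $\phi$ is arbitrary, the Taylor series of $s$ at $x$ has no non-zero term of lowest order.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poincare}]
Let $\varrho$ be a cutoff function equal to $1$ near $x_0$. Then
\[
\varrho u=\db K(\varrho u)+K(\varrho\,\db u)+K(\db\varrho\wedge u).
\]
The last term is smooth near $x_0$, and Lemma \ref{lem:app}(1) applies to the middle one. So near $x_0$ we have $u=\db v+s+e$, with $v$ integrable, $s$ smooth and $e$ negligible. Here $v=0$ if $q=0$. Since $\db s=\db u-\db e$, Lemma \ref{lem:app}(2) shows that $\db s$ is flat. If $q=0$, then $s$ is almost analytic and we are done.

If $q\ge1$, pass to Taylor series in $y$, with coefficients smooth in $x$. The automorphism $\exp(i\sum y_a\partial/\partial x_a)$ conjugates $\db$ into $\frac i2\sum d\bar z_a\wedge\partial/\partial y_a$. Up to a constant, this is the formal de Rham differential in $y$, which is exact in positive degrees. By Borel's lemma, there is a smooth form $s'$ such that $s-\db s'$ is flat. Hence $u\equiv\db(v+s')$.
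\end{proof}

\end{document}
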